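\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The strict approximation property]{The strict approximation property: counterexamples and a transfinite hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1957, Schwartz introduced the strict approximation property, which lies between the bounded approximation property and the approximation property. We construct a separable Banach space that has the approximation property but not the strict one, and a nuclear Fr\'echet space without the strict approximation property. For every countable ordinal $\alpha$, we also construct a separable Banach space whose identity is obtained from finite rank operators by exactly $\alpha+1$ successive passages to pointwise limits of sequences. As an application, we show that the quasi-completed tensor product of two complete nuclear spaces need not be complete.
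\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the main results}

The approximation property permits the identity to be approached by unbounded nets of finite rank operators. This paper asks whether the identity can also be reached through limits of bounded nets, if the passage to the limit may be repeated as often as one wishes. We settle the question for Banach spaces and for nuclear Fr\'echet spaces.

\subsection{The motivation}

Schwartz's theory of vector-valued distributions \cite{Sc} is set in quasi-complete spaces, where only bounded Cauchy nets are required to converge. The appropriate notion of density is then strict density. For this reason he introduced a strict version of Grothendieck's approximation property \cite{Gr}. It allows one to identify the $\varepsilon$-product of two quasi-complete spaces with their quasi-completed injective tensor product (see \cite[Pr\'eliminaires and Chapter I, \S 1]{Sc}). One has
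\[
\text{bounded approximation}\ \Longrightarrow\ \text{strict approximation}\ \Longrightarrow\ \text{approximation}.
\]

The two outer properties are known to differ. After Enflo \cite{En} found a Banach space without the approximation property, Figiel and Johnson \cite{FJ} found one that has it but lacks the bounded approximation property. Bounded approximation can fail even if compact or weakly compact operators are admitted (see \cite{CJ,Re1}). Recent examples include Lipschitz-free spaces and dual spaces (see \cite{OA,Ma}). All nuclear spaces have the approximation property, and Dubinsky \cite{Du} and Vogt \cite{Vo} constructed nuclear Fr\'echet spaces without the bounded one.

These theorems exclude a single bounded limit, and do not address iterated limits. For instance, a $c_0$-sum of spaces with the bounded approximation property may fail that property, although two successive limits always produce its identity.

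Outside the class of Fr\'echet spaces, the second implication above is easily seen to be irreversible by using weak topologies (Example \ref{ex:weak}). In a related direction, Litvinov \cite{Li} gave a quasi-complete space with the approximation property for which Grothendieck's problem on the uniqueness of the trace has a negative answer. As far as we know, it has remained open whether the second implication can be reversed for Banach spaces, or for nuclear Fr\'echet spaces. Thus the strict approximation property appears as a separate hypothesis even for Banach spaces (see \cite{BPM} for example). We show that the answer is negative in both classes.

\subsection{Strict approximation}

All locally convex spaces in this paper are complex and Hausdorff. For such a space $E$, let $\CL(E)$ be the algebra of continuous linear operators on $E$, with identity $1_E$, and let $\CF(E)$ be the ideal of finite rank operators. We write $\CL_c(E)$ for $\CL(E)$ with the topology of uniform convergence on absolutely convex compact sets.

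A subset of a locally convex space is \emph{quasi-closed} if it contains the closure of each of its bounded subsets. The \emph{quasi-closure} of a set is the smallest quasi-closed set containing it.

\begin{dfn}
The space $E$ has the \emph{approximation property} if $1_E$ lies in the closure of $\CF(E)$ in $\CL_c(E)$. It has the \emph{strict approximation property} if $1_E$ lies in the quasi-closure of $\CF(E)$ in $\CL_c(E)$.
\end{dfn}

Our counterexamples are detected by a single linear functional.

\begin{dfn}
An \emph{obstruction functional} for $E$ is a linear map $\chi:\CL(E)\to\C$ such that
\begin{itemize}
\item $\chi(1_E)=1$;
\item $\chi$ vanishes on $\CF(E)$; and
\item the restriction of $\chi$ to every bounded subset of $\CL_c(E)$ is continuous.
\end{itemize}
\end{dfn}

\subsection{The approximation order}

For Banach spaces $X$ and $Y$, let $\CF_0(X,Y)$ be the space of bounded finite rank operators from $X$ to $Y$. Let $\CF_{\alpha+1}(X,Y)$ be the space of pointwise norm limits of sequences in $\CF_\alpha(X,Y)$. For a limit ordinal $\alpha$, put
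\[
\CF_\alpha(X,Y):=\bigcup_{\beta<\alpha}\CF_\beta(X,Y).
\]
We abbreviate $\CF_\alpha(X,X)$ to $\CF_\alpha(X)$.

\begin{dfn}
The \emph{approximation order} $\mathrm{o}(X)$ of a separable Banach space $X$ is the least ordinal $\alpha$ such that $1_X\in\CF_\alpha(X)$. If there is no such ordinal, we put $\mathrm{o}(X):=\infty$.
\end{dfn}

Thus $\mathrm{o}(X)=0$ means that $X$ is finite-dimensional, and $\mathrm{o}(X)\le1$ means that $X$ has the bounded approximation property. By Lemma \ref{lem:order}, the strict approximation property is equivalent to $\mathrm{o}(X)\ne\infty$, and in that case $\mathrm{o}(X)$ is zero or a countable successor ordinal.

\subsection{Structure of the paper}

Section \ref{sec:pre} contains the general facts that we need. The nuclear case is elementary, and is treated first, in Section \ref{sec:nuclear}.

\begin{thm}\label{thm:nuclear}
There is a nuclear Fr\'echet space that admits an obstruction functional. In particular, it does not have the strict approximation property.
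\end{thm}

Section \ref{sec:blocks} prepares a sequence of Banach spaces with the bounded approximation property. In Section \ref{sec:graphs} we join them along the edges of a directed graph. The complete graph gives our main result.

\begin{thm}\label{thm:banach}
There is a separable Banach space $X$ that has the approximation property but not the strict approximation property. More precisely, $X$ admits an obstruction functional that vanishes on all weakly compact operators and lies in the norm closure of $X'\otimes X$ in the dual of the Banach space $\CL(X)$.
\end{thm}

Here $f\otimes x$ is viewed as the functional $T\mapsto f(Tx)$. Replacing the complete graph by trees, we obtain all the remaining values of the approximation order.

\begin{thm}\label{thm:order}
For every countable ordinal $\alpha$, there is a separable Banach space $X$ with $\mathrm{o}(X)=\alpha+1$.
\end{thm}

Section \ref{sec:tensor} turns to tensor products. The subscripts $\pi$, $\varepsilon$ and $\iota$ refer to the projective, injective and inductive topologies. A tilde denotes quasi-completion, and a hat denotes completion.

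\begin{thm}\label{thm:tensor}
Let $E$ be as in Theorem \ref{thm:nuclear}, and let $E'$ be its strong dual, so that both spaces are complete and nuclear. Then
\[
E'\widetilde\otimes_\pi E\ne E'\widehat\otimes_\pi E.
\]
Moreover, the kernel of the canonical map $E'\widehat\otimes_\iota E\to E'\widehat\otimes_\pi E$ contains an element of trace one.
\end{thm}

Several ingredients of the proofs are classical. The comparison of normalized traces is due to Enflo \cite{En}, and we use it in the form given by Davie \cite{Da}. The spaces of Section \ref{sec:blocks} combine the sequence space construction of Pe\l czy\'nski \cite{Pe} with a renorming in the manner of \cite{FJ}. The use of an $\ell_1$-sum of finite-dimensional spaces to obtain local liftings goes back to Johnson \cite{Jo}, and the approximation property of locally split extensions was studied in \cite{GS}. The fact that $\CL(X)$ need not norm $X'\widehat\otimes_\pi X$ appears in work of Reinov \cite{Re2}. In the nuclear setting, two-dimensional blocks with several distinguished directions were used by Djakov and Mityagin \cite{DM}. What is new here is the way the blocks are joined. It forces the normalized traces of every operator to have a common limit, while the approximation property is retained.

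\section{Preliminaries on spaces of operators}\label{sec:pre}

This section relates the notions of the Introduction to one another.

\subsection{Notations and conventions}

Put $\N:=\{1,2,\dots\}$. We will use the following standard facts (see \cite{MV,Tr} for the first two).
\begin{itemize}
\item If $E$ is a Fr\'echet space, then $\CL_c(E)$ is complete. Its bounded subsets are exactly the equicontinuous ones, and on each of them its topology is that of pointwise convergence.
\item Nuclear spaces have the approximation property, and their subspaces are nuclear. A nuclear Fr\'echet space is Montel, hence reflexive, and its strong dual is complete and nuclear.
\item An $\ell_1$-sum of finite-dimensional normed spaces has the Schur property: every weakly null sequence in it is norm null.
\end{itemize}
By transfinite induction, the spaces $\CF_\alpha(X,Y)$ increase with $\alpha$ and are stable under composition with bounded operators on either side.

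\subsection{Quasi-closures}

\begin{lem}\label{lem:obstruction}
A locally convex space that admits an obstruction functional does not have the strict approximation property.
\end{lem}

\begin{proof}
Let $\chi$ be an obstruction functional for $E$, and let $B$ be a bounded subset of $\ker\chi$. The closure of $B$ in $\CL_c(E)$ is bounded, so $\chi$ is continuous on it and hence vanishes on it. Thus $\ker\chi$ is quasi-closed. It contains $\CF(E)$ and does not contain $1_E$.
\end{proof}

\begin{lem}\label{lem:order}
If $X$ is a separable Banach space, then the quasi-closure of $\CF(X)$ in $\CL_c(X)$ is $\CF_{\omega_1}(X)$.
\end{lem}

\begin{proof}
A pointwise convergent sequence of operators is bounded and converges in $\CL_c(X)$. So the quasi-closure contains every $\CF_\alpha(X)$. Conversely, bounded subsets of $\CL_c(X)$ are metrizable, since $X$ is separable. An element in the closure of a bounded subset of $\CF_{\omega_1}(X)$ is therefore the limit of a sequence in $\CF_{\omega_1}(X)$. This sequence lies in $\CF_\alpha(X)$ for some countable $\alpha$, and its limit lies in $\CF_{\alpha+1}(X)$.
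\end{proof}

\begin{example}\label{ex:weak}
Let $X$ be a Banach space without the approximation property, and let $X_\sigma$ be $X$ with its weak topology. Then $X_\sigma$ is nuclear, and $\CL(X_\sigma)=\CL(X)$. Let $A$ be the closure of $\CF(X)$ in $\CL_c(X)$. The sets $\{T\in A:\norm T\le C\}$ are convex and closed in the strong operator topology, hence also closed in the weak operator topology. Since bounded subsets of $\CL_c(X_\sigma)$ are norm bounded, $A$ is quasi-closed in $\CL_c(X_\sigma)$. So $X_\sigma$ fails the strict approximation property. This space is neither complete nor metrizable.
\end{example}

\section{Nuclear Fr\'echet spaces}\label{sec:nuclear}

In this section we prove Theorem \ref{thm:nuclear}. The space is built so that the diagonal entries of each operator converge along suitable sequences of indices. These sequences overlap enough for the limits to agree.

\subsection{Patterns and links}

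A \emph{window} is a nonempty finite interval $[a,b]$ in $\N$. A \emph{pattern} is a $6$-tuple $p=(J_1,\dots,J_6)$ of pairwise disjoint windows. We write $p\perp q$ if every window of $p$ is disjoint from every window of $q$. Consider the countable set
\[
I:=\{(\{p,q\},r): p,q\text{ are patterns},\ p\perp q,\ r\in\N\}.
\]
Let $I_p$ be the set of elements of $I$ whose first entry contains $p$. For distinct patterns $p$ and $q$,
\begin{equation}\label{eq:meet}
I_p\cap I_q\ \text{ is infinite if }p\perp q,\text{ and is empty otherwise.}
\end{equation}
Each $I_p$ is infinite. Enumerate it without repetition as $i(p,1),i(p,2),\dots$.

Let $\C^{(I)}$ be the space of finitely supported families, with basis $\{e_i\}_{i\in I}$ and coordinate functionals $\{e_i^*\}_{i\in I}$. A \emph{link} is a triple $\lambda=(p,t,c)$, where $p=(J_1,\dots,J_6)$ is a pattern, $t\in\N$ and $c\in\{1,2,3\}$. Its \emph{ends} are $i:=i(p,t)$ and $j:=i(p,t+1)$. Its window $[a_\lambda,b_\lambda]$ is $J_c$ if $t$ is odd, and $J_{c+3}$ if $t$ is even. We attach to it a vector and a functional:
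\[
(x_\lambda,f_\lambda):=
\begin{cases}
(e_j,\ e_i^*),& c=1;\\
(e_i+e_j,\ e_j^*-e_i^*),& c=2;\\
(-e_i,\ e_j^*),& c=3.
\end{cases}
\]
Let $\Lambda$ be the set of links. Every element of $I$ lies in exactly two of the sets $I_p$, so it is an end of at most twelve links.

\begin{lem}\label{lem:triangular}
Let $\lambda,\mu\in\Lambda$. If $f_\mu(x_\lambda)\ne0$ and $a_\mu\le b_\lambda$, then $a_\mu<a_\lambda$.
\end{lem}

\begin{proof}
Since $f_\lambda(x_\lambda)=0$, the links $\lambda=(p,t,c)$ and $\mu=(q,t',c')$ are distinct. They have a common end. If $p\ne q$, then $p\perp q$ by \eqref{eq:meet}. If $p=q$, then either $t=t'$ and $c\ne c'$, or $\abs{t-t'}=1$. In all cases their windows are disjoint. So $a_\mu\notin[a_\lambda,b_\lambda]$.
\end{proof}

\subsection{The space}

Fix an injection $\nu:I\sqcup\Lambda\to\N$. Given positive numbers $\{M_\mu\}_{\mu\in\Lambda}$, define an increasing sequence of norms on $\C^{(I)}$ by
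\begin{equation}\label{eq:norms}
\norm y_n:=\sum_{i\in I}2^{n\nu(i)}\abs{e_i^*(y)}
+\sum_{\mu\in\Lambda;\ a_\mu\le n}2^{n\nu(\mu)}M_\mu\abs{f_\mu(y)}\qquad(n\in\N).
\end{equation}
Only finitely many terms are nonzero. By Lemma \ref{lem:triangular}, the number $\norm{x_\lambda}_{b_\lambda}$ depends only on those $M_\mu$ with $a_\mu<a_\lambda$. Hence, by recursion on $a_\lambda$, we may choose the constants so that
\begin{equation}\label{eq:M}
M_\lambda=2^t\norm{x_\lambda}_{b_\lambda}\qquad\text{for all }\lambda=(p,t,c)\in\Lambda.
\end{equation}
Let $E$ be the completion of $\C^{(I)}$ with respect to these norms. The functionals $e_i^*$ and $f_\lambda$ extend continuously to $E$, and
\begin{equation}\label{eq:f}
\abs{f_\lambda(y)}\le M_\lambda^{-1}\norm y_{a_\lambda}\qquad(y\in E).
\end{equation}

\begin{lem}\label{lem:nuclear}
The Fr\'echet space $E$ is nuclear.
\end{lem}

\begin{proof}
For $s\in I\sqcup\Lambda$, let $A_n(s)$ be the weight of the term indexed by $s$ in \eqref{eq:norms}, with $A_n(\mu):=0$ when $a_\mu>n$. The functionals $e_i^*$ and $f_\mu$ identify $E$ with a closed subspace of the K\"othe space
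\[
\Big\{\xi\in\C^{I\sqcup\Lambda}:\sum_sA_n(s)\abs{\xi_s}<\infty\text{ for all }n\Big\}.
\]
We have $A_n(s)\le2^{-\nu(s)}A_{n+1}(s)$ and $\sum_s2^{-\nu(s)}<\infty$. So this K\"othe space is nuclear, by the Grothendieck--Pietsch criterion (see \cite[Chapter 28]{MV}).
\end{proof}

\subsection{Limits of diagonal entries}

For $T\in\CL(E)$ and $i\in I$, put $d_i(T):=e_i^*(Te_i)$. We call a pattern $p$ \emph{adapted} to a set $B\subset\CL(E)$ if there is a constant $C$ such that
\begin{equation}\label{eq:adapted}
\norm{Ty}_a\le C\norm y_b
\end{equation}
for all $T\in B$, all $y\in E$ and all six windows $[a,b]$ of $p$.

If $B$ is equicontinuous, then for every $a$ the inequality \eqref{eq:adapted} holds for some $b\ge a$ and some $C$. Choosing six windows in succession, we see that $B$ has adapted patterns whose windows lie above any prescribed integer.

\begin{lem}\label{lem:diag}
Suppose that $p$ is adapted to $B$, with constant $C$. Then for every $T\in B$ the limit $\chi_p(T):=\lim_td_{i(p,t)}(T)$ exists, and
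\[
\abs{\chi_p(T)-d_{i(p,t)}(T)}\le6C\,2^{-t}\qquad(t\in\N).
\]
\end{lem}

\begin{proof}
Expanding the definitions of $x_\lambda$ and $f_\lambda$ gives
\[
d_{i(p,t+1)}(T)-d_{i(p,t)}(T)=\sum_{c=1}^3f_{(p,t,c)}(Tx_{(p,t,c)}).
\]
For $\lambda=(p,t,c)$, it follows from \eqref{eq:f}, \eqref{eq:adapted} and \eqref{eq:M} that
\[
\abs{f_\lambda(Tx_\lambda)}\le M_\lambda^{-1}C\norm{x_\lambda}_{b_\lambda}=C\,2^{-t}.
\]
Summing the geometric series proves the lemma.
\end{proof}

\begin{lem}\label{lem:independent}
If $p$ and $q$ are both adapted to $\{T\}$, then $\chi_p(T)=\chi_q(T)$.
\end{lem}

\begin{proof}
If $p\perp q$, then by \eqref{eq:meet} both numbers equal the limit of $d_i(T)$ along the infinite set $I_p\cap I_q$. In general, compare $p$ and $q$ with an adapted pattern whose windows lie above all of theirs.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:nuclear}:}
Let $\chi(T)$ be the common value in Lemma \ref{lem:independent}. Any two operators have a common adapted pattern, so $\chi$ is linear. Clearly $\chi(1_E)=1$. On an equicontinuous set, Lemma \ref{lem:diag} exhibits $\chi$ as a uniform limit of continuous functionals. Hence $\chi$ is continuous on every bounded subset of $\CL_c(E)$.

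Fix $f\in E'$, and for $y\in E$ let $T_y$ be the operator $x\mapsto f(x)y$. If $y\in\C^{(I)}$, then $d_i(T_y)=0$ for all but finitely many $i$, so $\chi(T_y)=0$. An arbitrary $y\in E$ is the limit of a sequence $\{y_r\}$ in $\C^{(I)}$. Then $\{T_{y_r}\}$ is bounded and converges to $T_y$ in $\CL_c(E)$, so again $\chi(T_y)=0$.

Thus $\chi$ is an obstruction functional. Lemmas \ref{lem:nuclear} and \ref{lem:obstruction} finish the proof. \qed

\section{Building blocks for the Banach spaces}\label{sec:blocks}

In this section we construct two mutually almost orthogonal copies of Davie's system of characters. We then use them to define Banach spaces $Y_1,Y_2,\dots$.

\subsection{Systems of characters}

For $m\in\N$, let $V_m:=\C^{2^m}$, with the maximum norm $\abs{\,\cdot\,}$ and the standard basis $\{e_{m,j}\}_{1\le j\le2^m}$. Form the algebraic direct sums
\[
V:=\bigoplus_{m\in\N}V_m\qquad\text{and}\qquad V_{[n,l]}:=\bigoplus_{n\le m\le l}V_m.
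\]
For $v\in V$, we write $v_m$ for its component in $V_m$ and $v_{m,j}$ for its coordinates. We also put $v_{\ge n}:=\sum_{m\ge n}v_m$.

Let $G_m$ be the cyclic group of order $3\cdot2^m$. By a \emph{system} on $G_m$ we mean a family of functions $s_j$ ($1\le j\le2^m$) and $r_j$ ($1\le j\le2^{m+1}$), obtained by listing each character of $G_m$ once and multiplying each by a sign. For a system and an element $g\in G_m$, put
\begin{gather*}
\ell_g(v):=\sum_js_j(g)v_{m,j}+\sum_jr_j(g)v_{m+1,j}\qquad(v\in V),\\
a_g:=2^{-m}\sum_j\overline{s_j(g)}\,e_{m,j},\qquad
b_g:=2^{-m-1}\sum_j\overline{r_j(g)}\,e_{m+1,j}.
\end{gather*}
The system defines a seminorm $p(v):=\max_{g\in G_m}\abs{\ell_g(v)}$ on $V$, which depends only on $v_m$ and $v_{m+1}$.

\begin{lem}\label{lem:orth}
For every system on $G_m$ and every $v\in V$,
\begin{equation}\label{eq:compare}
\max(\abs{v_m},\abs{v_{m+1}})\le p(v)\le3\cdot2^m\max(\abs{v_m},\abs{v_{m+1}}).
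\end{equation}
For every linear operator $A$ on $V_m\oplus V_{m+1}$,
\begin{multline}\label{eq:trace}
2^{-m}\sum_j(Ae_{m,j})_{m,j}-2^{-m-1}\sum_j(Ae_{m+1,j})_{m+1,j}\\
=\frac1{\abs{G_m}}\sum_{g\in G_m}\ell_g\big(A(a_g-b_g)\big).
\end{multline}
\end{lem}

\begin{proof}
The functions of a system have modulus one and are orthonormal. So the averages of $\overline{s_j(g)}\ell_g(v)$ and of $\overline{r_j(g)}\ell_g(v)$ over $G_m$ are $v_{m,j}$ and $v_{m+1,j}$, respectively. Both assertions follow.
\end{proof}

Put
\[
\delta_m:=12\sqrt m\,2^{-m/2}\qquad\text{and}\qquad\epsilon_n:=\sum_{m\ge n}\delta_m,
\]
so that $\epsilon_n\to0$. We will take two systems on each $G_m$, indexed by $\kappa\in\{0,1\}$. The objects attached to the system $(m,\kappa)$ are denoted by $\ell^\kappa_{m,g}$, $a^\kappa_{m,g}$, $b^\kappa_{m,g}$ and $p^\kappa_m$. The next lemma is a variant of the estimates in \cite{Da}.

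\begin{lem}\label{lem:davie}
The systems can be chosen so that, for all $m,m'\in\N$, $\kappa,\kappa'\in\{0,1\}$ and $g\in G_m$,
\begin{equation}\label{eq:davie}
p^{\kappa'}_{m'}(a^\kappa_{m,g}-b^\kappa_{m,g})\le\delta_m
\qquad\text{and}\qquad
p^0_{m'}(a^1_{m,g})\le\delta_m.
\end{equation}
\end{lem}

\begin{proof}
We use Hoeffding's inequality in the following form. If $\zeta_i$ are finitely many independent complex random variables of mean zero, and $\abs{\zeta_i}\le c_i$, then
\[
\mathbb P\Big(\Big|\sum_i\zeta_i\Big|>\delta\Big)\le4\exp\Big(-\frac{\delta^2}{4\sum_ic_i^2}\Big).
\]

Divide the characters of $G_m$ into $2^m$ triples. For each $(m,\kappa)$, order the $j$-th triple uniformly at random as $(\sigma_j,\tau_j,\tau'_j)$. Multiply these three characters by uniform random signs to obtain $s_j,r_{2j-1},r_{2j}$. All choices are made independently.

We must bound the numbers
\begin{equation}\label{eq:numbers}
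\ell^{\kappa'}_{m',h}(a^\kappa_{m,g}-b^\kappa_{m,g})
\qquad\text{and}\qquad
\ell^0_{m',h}(a^1_{m,g})\qquad(h\in G_{m'}).
\end{equation}
If $(m',\kappa')=(m,\kappa)$, the first one equals
\[
2^{-m}\sum_{j=1}^{2^m}\Big(\sigma_j-\frac{\tau_j+\tau_j'}2\Big)(h-g).
\]
This is a sum of $2^m$ independent terms of mean zero and modulus at most $2^{1-m}$.

In every other case of \eqref{eq:numbers}, the functional and the vector come from different systems. Condition on all choices except the signs in the system of the vector. Expanding the vector in the standard basis, we get a sum of at most $3\cdot2^m$ independent terms of mean zero and modulus at most $2^{-m}$.

So in all cases $\sum_ic_i^2\le4\cdot2^{-m}$, and each number in \eqref{eq:numbers} exceeds $\delta_m$ in modulus with probability at most $4e^{-9m}$. The first number vanishes unless $\abs{m-m'}\le1$, and the second vanishes unless $m'\in\{m-1,m\}$. For a given $m$, this leaves at most $140\cdot4^m$ numbers. The probability that \eqref{eq:davie} fails somewhere is therefore at most
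\[
560\sum_{m\ge1}(4e^{-9})^m<1.\qedhere
\]
\end{proof}

We fix such systems from now on.

\subsection{The spaces $Y_n$}

Let $n\in\N$. Consider the eventually constant sequences $y=\{y^l\}_{l\ge n}$ with $y^l\in V_{[n,l]}$, and write $y^\infty$ for the final value of $y$. By \eqref{eq:compare},
\[
\norm y:=\max\Big(p_n^1(y^\infty),\ \sup_{l\ge n,\ m\ge n}p_m^0(y^l)\Big)
\]
is a norm on the space of these sequences. Let $Y_n$ be its completion, a separable Banach space. It is essential for what follows that $p^1_n$ is applied only to the final value.

For $m\ge n$, the map $y\mapsto(y^\infty)_m$ extends to an operator $\pi_m:Y_n\to V_m$ of norm at most one. For all $y\in Y_n$ we have
\begin{equation}\label{eq:pi}
p^1_n(\pi_ny+\pi_{n+1}y)\le\norm y
\quad\text{and}\quad
p^0_m(\pi_my+\pi_{m+1}y)\le\norm y\quad(m\ge n).
\end{equation}

\begin{lem}\label{lem:truncate}
For $L\ge n$, the map $\{y^l\}_l\mapsto\{y^{\min(l,L)}\}_l$ extends to a bounded finite rank operator $\Pi_L$ on $Y_n$. We have $\pi_m\Pi_L=0$ for $m>L$. As $L\to\infty$, the operators $\Pi_L$ converge to the identity uniformly on compact sets.
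\end{lem}

\begin{proof}
By \eqref{eq:compare}, $p^1_n(y^L)\le3\cdot2^np^0_n(y^L)$. Hence $\norm{\Pi_L}\le3\cdot2^n$ for all $L$. An eventually constant sequence is fixed by $\Pi_L$ for large $L$, which gives the convergence. The other assertions hold because $y^l\in V_{[n,L]}$ for $l\le L$.
\end{proof}

\section{Banach spaces attached to graphs}\label{sec:graphs}

In this section we prove Theorems \ref{thm:banach} and \ref{thm:order}.

\subsection{The construction}

By a \emph{graph} $\Gamma$ we mean a nonempty set $D\subset\N$ of vertices together with, for each $n\in D$, a set
\[
D(n)\subset\{k\in D:k>n\}
\]
of successors of $n$. Fix a graph. For $n\in D$ and $L\ge n$, put
\[
H_{n,L}:=\bigoplus_{k\in D(n);\ k\le L}V_k,
\]
with the maximum norm. Let $W_n$ be the $\ell_1$-sum of the spaces $H_{n,L}$ ($L\ge n$). It has the Schur property. We will use the following operators, all of norm at most one:
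\begin{itemize}
\item the inclusion $J_{n,L}:H_{n,L}\to W_n$ of the $L$-th summand;
\item the projection $P_L$ of $W_n$ onto the summands of index at most $L$;
\item for $k\in D(n)$, the map $Q_{n,k}:W_n\to V_k$ that adds up the $V_k$-components of all the summands.
\end{itemize}
For $h\in H_{n,L}$ and $k\le L$, we have $Q_{n,k}J_{n,L}h=h_k$. For $k>L$, both $Q_{n,k}J_{n,L}$ and $Q_{n,k}P_L$ are zero.

Let $Z$ be the $c_0$-sum of the spaces $Y_n\oplus W_n$ ($n\in D$), each with the maximum norm. We write its elements as $z=\{(y_n,w_n)\}_{n\in D}$, and also regard $y_n$ and $w_n$ as linear maps on $Z$. For $n\in D$ and $k\in D(n)$, define
\[
\Delta_{n,k}:Z\to V_k,\qquad z\mapsto\pi_ky_k-\pi_ky_n-Q_{n,k}w_n.
\]
This operator has norm at most $3$.

\begin{dfn}
The space $X_\Gamma$ is the intersection of the kernels of all the operators $\Delta_{n,k}$.
\end{dfn}

It is a closed subspace of $Z$, and so a separable Banach space. The spaces $W_n$ play two roles. Finitely many of the defining equations can be corrected through them at a cost that does not depend on their number, and this yields the approximation property. On the other hand, their Schur property restricts every bounded operator on $X_\Gamma$.

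\begin{prp}\label{prp:ap}
For every graph $\Gamma$, the space $X_\Gamma$ has the approximation property.
\end{prp}

\begin{proof}
Let $K\subset X_\Gamma$ be compact, and let $\eta>0$. For $N\le L$, let $A$ be the finite rank operator on $Z$ that replaces $(y_n,w_n)$ by $(\Pi_Ly_n,P_Lw_n)$ for $n\le N$, and by zero for $n>N$. Choosing first $N$ and then $L$, we can arrange by Lemma \ref{lem:truncate} that $\norm{Az-z}\le\eta$ for all $z\in K$. Note that
\[
\Delta_{n,k}A=0\qquad\text{if }n>N\text{ or }k>L.
\]

Define a finite rank operator $B$ on $Z$ as follows. For $n\le N$, the $W_n$-component of $Bz$ is
\[
J_{n,L}\big(\{\Delta_{n,k}Az\}_{k\in D(n),\,k\le L}\big),
\]
and all other components are zero. Then $\Delta_{n,k}B=-\Delta_{n,k}A$ for all $n\in D$ and $k\in D(n)$. So $A+B$ maps $Z$ into $X_\Gamma$.

For $z\in K$ we have $\Delta_{n,k}Az=\Delta_{n,k}(Az-z)$. It follows that $\norm{Bz}\le3\eta$, and hence that $\norm{(A+B)z-z}\le4\eta$.
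\end{proof}

\subsection{Test vectors}

For $l\in\N$ and $v\in V_{[1,l]}$, define $\xi_l(v)\in Z$ as follows:
\begin{itemize}
\item all its $W_n$-components are zero;
\item its $Y_n$-component is zero if $n>l$;
\item if $n\le l$, its $Y_n$-component is the sequence whose terms of index less than $l$ are zero, and whose other terms equal $v_{\ge n}$.
\end{itemize}
Then
\begin{equation}\label{eq:xi}
\pi_ky_n(\xi_l(v))=v_k\qquad\text{for all }n\in D\text{ and }k\ge n.
\end{equation}
Consequently $\xi_l$ is a linear map from $V_{[1,l]}$ to $X_\Gamma$.

\begin{lem}\label{lem:small}
For $m<l$ and $g\in G_m$,
\[
\norm{\xi_l(a^0_{m,g})-\xi_l(b^0_{m,g})}\le\delta_m
\qquad\text{and}\qquad
\norm{\xi_m(a^1_{m,g})-\xi_l(b^1_{m,g})}\le\delta_m.
\]
\end{lem}

\begin{proof}
Fix $n\in D$. The seminorms $p^1_n$ and $p^0_{m'}$ ($m'\ge n$) that define the norm of $Y_n$ take the same values at $v$ and at $v_{\ge n}$.

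Every term of the $Y_n$-component of the first vector is $0$ or $(a^0_{m,g}-b^0_{m,g})_{\ge n}$. So the first estimate follows from the first inequality in \eqref{eq:davie}.

Every term of the $Y_n$-component of the second vector is one of
\[
0,\qquad(a^1_{m,g})_{\ge n},\qquad(a^1_{m,g}-b^1_{m,g})_{\ge n},
\]
and the last of these is its final value. The first inequality in \eqref{eq:davie} bounds all the relevant seminorms of the final value. The middle value is tested only by the seminorms $p^0_{m'}$, and these are bounded by the second inequality in \eqref{eq:davie}.
\end{proof}

\begin{lem}\label{lem:null}
Let $S$ be a bounded operator from $X_\Gamma$ to a Banach space $W$. If $W$ has the Schur property, or if $S$ is weakly compact, then
\[
\lim_{l\to\infty}\ \max_{1\le j\le2^l}\norm{S\xi_l(e_{l,j})}=0.
\]
\end{lem}

\begin{proof}
Let $j_l$ attain the maximum, and put $z_l:=\xi_l(e_{l,j_l})$. Consider a finite sum $\sum_l\theta_lz_l$ with $\abs{\theta_l}\le1$. Each term of each of its $Y_n$-components has at most one nonzero coordinate in each $V_l$, and that coordinate has modulus at most one. Every $p^\kappa_m$ involves only $V_m$ and $V_{m+1}$, so $\norm{\sum_l\theta_lz_l}\le2$.

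Hence there is a bounded operator $U:c_0\to X_\Gamma$ that sends the $l$-th unit vector to $z_l$. In particular $\{Sz_l\}$ is weakly null, which settles the first case. In the second case $SU$ is weakly compact. Its adjoint is then a weakly compact operator into $\ell_1$, and so is compact. Thus $SU$ is compact, and again $\norm{Sz_l}\to0$.
\end{proof}

\subsection{Normalized traces}

For $n\in D$, $n\le m\le l$ and $T\in\CL(X_\Gamma)$, put
\[
t_{n,m,l}(T):=2^{-m}\sum_{j=1}^{2^m}\big(\pi_my_n(T\xi_l(e_{m,j}))\big)_{m,j},
\qquad u_n:=t_{n,n,n}.
\]
These functionals belong to $X_\Gamma'\otimes X_\Gamma$, so they are continuous for pointwise convergence. By \eqref{eq:xi}, they take the value $1$ at the identity. Both Banach space theorems rest on the following estimates.

\begin{prp}\label{prp:key}
Let $n\in D$ and $T\in\CL(X_\Gamma)$.
\begin{itemize}
\item[(a)] If $T$ is weakly compact, then $\abs{u_n(T)}\le\epsilon_n\norm T$.
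\item[(b)] If $D(n)$ is infinite, then
\[
\limsup_{k\in D(n),\ k\to\infty}\abs{u_n(T)-u_k(T)}\le\epsilon_n\norm T.
\]
\end{itemize}
\end{prp}

We first compare traces at a fixed vertex.

\begin{lem}\label{lem:chain}
For $n\in D$, $l>n$ and $T\in\CL(X_\Gamma)$,
\[
\abs{u_n(T)-t_{n,l,l}(T)}\le\epsilon_n\norm T.
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:trace}, for the system $(n,1)$, to the operator
\[
A(v+v'):=(\pi_n+\pi_{n+1})\,y_n\big(T(\xi_n(v)+\xi_l(v'))\big)\qquad(v\in V_n,\ v'\in V_{n+1}).
\]
The left-hand side is $t_{n,n,n}(T)-t_{n,n+1,l}(T)$. By \eqref{eq:pi} and Lemma \ref{lem:small},
\[
\abs{t_{n,n,n}(T)-t_{n,n+1,l}(T)}
\le\max_{g}\norm{T(\xi_n(a^1_{n,g})-\xi_l(b^1_{n,g}))}\le\delta_n\norm T.
\]
For $n<m<l$, apply \eqref{eq:trace}, for the system $(m,0)$, to the operator
\[
A(v):=(\pi_m+\pi_{m+1})\,y_n(T\xi_l(v))\qquad(v\in V_m\oplus V_{m+1}).
\]
In the same way, we get
\[
\abs{t_{n,m,l}(T)-t_{n,m+1,l}(T)}
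\le\max_g\norm{T\xi_l(a^0_{m,g}-b^0_{m,g})}\le\delta_m\norm T.
\]
Adding these inequalities proves the lemma.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prp:key}:}
If $T$ is weakly compact, then $t_{n,l,l}(T)\to0$ as $l\to\infty$, by Lemma \ref{lem:null}. So (a) follows from Lemma \ref{lem:chain}.

Now let $T$ be arbitrary, and let $k\in D(n)$. On $X_\Gamma$ we have $\pi_ky_k-\pi_ky_n=Q_{n,k}w_n$. Therefore
\[
u_k(T)-t_{n,k,k}(T)=2^{-k}\sum_j\big(Q_{n,k}w_n(T\xi_k(e_{k,j}))\big)_{k,j}.
\]
The modulus of the right-hand side is at most $\max_j\norm{w_n(T\xi_k(e_{k,j}))}$. This tends to zero as $k\to\infty$, by Lemma \ref{lem:null} applied to $w_n\circ T:X_\Gamma\to W_n$. Together with Lemma \ref{lem:chain}, this gives (b). \qed

\subsection{The complete graph}

Take $D=\N$ and $D(n)=\{k\in\N:k>n\}$, and put $X:=X_\Gamma$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:banach}:}
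The space $X$ has the approximation property by Proposition \ref{prp:ap}. Let $T\in\CL(X)$. By Proposition \ref{prp:key}(b),
\[
\limsup_{k,k'\to\infty}\abs{u_k(T)-u_{k'}(T)}\le2\epsilon_n\norm T\qquad\text{for every }n\in\N.
\]
Hence $\chi(T):=\lim_ku_k(T)$ exists. Using Proposition \ref{prp:key}(b) once more, we obtain
\[
\abs{\chi(T)-u_n(T)}\le\epsilon_n\norm T.
\]
So $u_n\to\chi$ in the norm of the dual of $\CL(X)$. In particular, $\chi$ is continuous on every bounded subset of $\CL_c(X)$. We have $\chi(1_X)=1$, and $\chi$ vanishes on the weakly compact operators by Proposition \ref{prp:key}(a).

Thus $\chi$ is an obstruction functional. By Lemma \ref{lem:obstruction}, $X$ does not have the strict approximation property. \qed

\subsection{Trees}

We define \emph{trees of height $\alpha$} by recursion on the countable ordinal $\alpha$. A tree of height $0$ is a graph with one vertex, called its root. A tree of height $\alpha>0$ consists of a root $n$ and pairwise disjoint trees $\Gamma_k$ ($k\in D(n)$), where $\Gamma_k$ has root $k$. We require that $D(n)$ be infinite, and that the heights $\alpha_k$ of the trees $\Gamma_k$ be nondecreasing in $k$ and satisfy
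\begin{equation}\label{eq:height}
\sup_{k\in D(n)}(\alpha_k+1)=\alpha.
\end{equation}
The height of a vertex is the height of the subtree rooted at it.

Every infinite set $S\subset\N$ contains the vertex set of a tree of any given countable height, with root $\min S$. Indeed, split $S\setminus\{\min S\}$ into infinitely many infinite sets, order them by their least elements, and apply induction to each of them.

\begin{lem}\label{lem:lower}
Let $\Gamma$ be a tree, and let $T\in\CF_\beta(X_\Gamma)$. Then $\abs{u_n(T)}\le\epsilon_n\norm T$ for every vertex $n$ of height at least $\beta$.
\end{lem}

\begin{proof}
We use induction on $\beta$. The case $\beta=0$ follows from Proposition \ref{prp:key}(a), and the case of a limit ordinal is immediate.

Let $\beta=\gamma+1$, and let $T$ be the pointwise limit of operators $T_r\in\CF_\gamma(X_\Gamma)$. Then $C:=\sup_r\norm{T_r}$ is finite. By \eqref{eq:height} and the monotonicity of the heights, all sufficiently large $k\in D(n)$ have height at least $\gamma$. For these $k$, the induction hypothesis gives
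\[
\abs{u_k(T)}=\lim_r\abs{u_k(T_r)}\le C\epsilon_k.
\]
So $u_k(T)\to0$ along $D(n)$. Proposition \ref{prp:key}(b) now gives the assertion, with a bound that no longer involves $C$.
\end{proof}

\begin{lem}\label{lem:upper}
If $\Gamma$ is a tree of height $\alpha$, then $1_{X_\Gamma}\in\CF_{\alpha+1}(X_\Gamma)$.
\end{lem}

\begin{proof}
Let $n$ be the root. If $\alpha=0$, then $X_\Gamma=Y_n$ and Lemma \ref{lem:truncate} applies. Assume that $\alpha>0$ and that the lemma holds for smaller heights.

An element of $X_\Gamma$ is a tuple $x=(y,w,\{x_k\}_{k\in D(n)})$ with $y\in Y_n$, $w\in W_n$, $x_k\in X_{\Gamma_k}$ and $\norm{x_k}\to0$, subject to
\begin{equation}\label{eq:root}
\pi_ky_k(x_k)=\pi_ky+Q_{n,k}w\qquad(k\in D(n)).
\end{equation}
For $L\ge n$, form the finite direct sum
\[
X^L:=\Pi_LY_n\oplus P_LW_n\oplus\bigoplus_{k\in D(n);\ k\le L}X_{\Gamma_k}.
\]
Its first two summands are finite-dimensional, and $\alpha_k+1\le\alpha$ for all $k$. By the induction hypothesis, its identity lies in $\CF_\alpha(X^L)$.

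Define bounded operators $A_L:X_\Gamma\to X^L$ and $B_L:X^L\to X_\Gamma$ by
\begin{align*}
A_L(y,w,\{x_k\}_k)&:=(\Pi_Ly,\ P_Lw,\ \{x_k\}_{k\le L}),\\
B_L(y',w',\{x_k\}_{k\le L})&:=(y',\ w'+J_{n,L}h,\ \{x_k\}_k).
\end{align*}
In the second line $x_k:=0$ for $k>L$, and $h\in H_{n,L}$ has the components
\[
h_k:=\pi_ky_k(x_k)-\pi_ky'-Q_{n,k}w'.
\]
The image of $B_L$ satisfies \eqref{eq:root} for $k\le L$ by the choice of $h$. It satisfies \eqref{eq:root} for $k>L$ because all the terms then vanish.

The operator $B_LA_L$ factors through the identity of $X^L$, so it lies in $\CF_\alpha(X_\Gamma)$. When $B_L$ is applied to $A_Lx$, equation \eqref{eq:root} gives
\[
h_k=\pi_k(y-\Pi_Ly)+Q_{n,k}(w-P_Lw).
\]
Thus $\norm{J_{n,L}h}\le\norm{y-\Pi_Ly}+\norm{w-P_Lw}$, which tends to zero. Hence $B_LA_Lx\to x$ for all $x\in X_\Gamma$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:order}:}
Choose a tree $\Gamma$ of height $\alpha$ whose root $n$ satisfies $\epsilon_n<1$. Since $u_n(1_{X_\Gamma})=1$, Lemma \ref{lem:lower} shows that $1_{X_\Gamma}\notin\CF_\alpha(X_\Gamma)$. By Lemma \ref{lem:upper}, $\mathrm{o}(X_\Gamma)=\alpha+1$. \qed

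\section{Topological tensor products}\label{sec:tensor}

In this last section we deduce Theorem \ref{thm:tensor}.

\subsection{Quasi-completed tensor products}

The quasi-completion of a locally convex space is its quasi-closure in its completion. For a Fr\'echet space $E$, let $E'_c$ be its dual with the topology of uniform convergence on compact sets. This space is complete.

\begin{prp}\label{prp:tensor}
Let $E$ be a Fr\'echet space that has the approximation property but not the strict approximation property. Then
\[
E'_c\widetilde\otimes_\varepsilon E\subsetneq E'_c\widehat\otimes_\varepsilon E=\CL_c(E).
\]
\end{prp}

\begin{proof}
The dual of $E'_c$ is $E$, and the equicontinuous subsets of this dual are the relatively compact subsets of $E$. Hence $E'_c\otimes_\varepsilon E$ is $\CF(E)$ with the topology induced from $\CL_c(E)$. It is dense in the complete space $\CL_c(E)$, which is therefore its completion. Its quasi-closure there does not contain $1_E$.
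\end{proof}

The proposition applies to the spaces of both Theorem \ref{thm:nuclear} and Theorem \ref{thm:banach}.

\subsection{The nuclear case}

Let $E$ and $\chi$ be as in Section \ref{sec:nuclear}. Recall that the inductive topology on $E'\otimes E$ is that of uniform convergence on separately equicontinuous sets of bilinear forms (see \cite[Chapter I, \S 3]{Gr}). The trace on $E'\widehat\otimes_\iota E$ is the continuous extension of $f\otimes y\mapsto f(y)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:tensor}:}
Since $E$ is a nuclear Fr\'echet space, $E'=E'_c$, and the projective and injective topologies on $E'\otimes E$ agree (see \cite[Theorem 50.1]{Tr}). So Proposition \ref{prp:tensor} gives the first assertion, and identifies $E'\widehat\otimes_\pi E$ with $\CL_c(E)$.

By reflexivity and the closed graph theorem, the separately continuous bilinear forms on $E'\times E$ are the forms $(f,y)\mapsto f(Ty)$ with $T\in\CL(E)$. A separately equicontinuous set of forms corresponds to a pointwise bounded, hence equicontinuous, set of operators.

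For each equicontinuous set $B\subset\CL(E)$ and each $\eta>0$, Lemma \ref{lem:diag} provides an index $i=i_{B,\eta}$ such that
\[
\abs{e_i^*(Te_i)-\chi(T)}\le\eta\qquad\text{for all }T\in B.
\]
Direct the pairs $(B,\eta)$ by increasing $B$ and decreasing $\eta$. The tensors $e_i^*\otimes e_i$ then form a Cauchy net in $E'\otimes_\iota E$. Its limit $\theta\in E'\widehat\otimes_\iota E$ has trace one.

Let $S\in\CL_c(E)$ be the image of $\theta$. For $f\in E'$ and $y\in E$, let $T$ be the operator $x\mapsto f(x)y$. Then
\[
f(Sy)=\lim e_i^*(y)f(e_i)=\lim e_i^*(Te_i)=\chi(T)=0.
\]
Hence $S=0$, which proves the second assertion. \qed

\end{document}
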